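\documentclass{amsart}
\title{The injective dimension of $c_0$ can be infinite}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amssymb, amsmath, amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Def}{Definition}
\newtheorem{Remark}{Remark}
\newtheorem{Convention}{Convention}
\newtheorem{Cor}{Corollary}
\newtheorem{Question}{Question}
\renewcommand{\qedsymbol}{$\dashv$}
\newcommand{\restrict}{\upharpoonright}
\newcommand{\li}{\ell_{\infty}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\V}{\mathbf{V}}
\DeclareMathOperator{\idim}{id}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Fn}{Fn}
\begin{document}
\maketitle

\section{Infinite injective dimension under weak GCH}

\begin{Def}
A Banach space $I$ is injective if every operator into $I$ from a subspace of a Banach space $Y$ extends to $Y$. The injective dimension $\idim(X)$ of a Banach space $X$ is the least $n$ for which there is an exact sequence of Banach spaces and operators
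\[
0 \to X \to I_0 \to I_1 \to \dots \to I_n \to 0
\]
with every $I_k$ injective. If there is no such $n$, then $\idim(X)$ is infinite.
\end{Def}

Whether $\idim(c_0)$ is finite is an open problem in the homological theory of Banach spaces. See \cite{Wo} and \cite{CCG} for this circle of questions, and \cite{CS} for its connection with condensed mathematics. Phillips~\cite{Ph} showed that $c_0$ is not injective. Amir~\cite{Am} showed that $\li/c_0$ is not injective either, so that $\idim(c_0) \geq 2$. His result also follows from a theorem of Rosenthal~\cite{Ro} by a counting argument; see \cite{ACCGM}. The closest earlier work is that of Lambie-Hanson and Schrittesser~\cite{LS}. They approach non-injectivity through almost disjoint families on $\N^{\ast}$, and they obtain such a family of size $2^{\aleph_1}$ from $\mathfrak{b} = \mathfrak{c}$. Under CH a family of this size carries the counting argument one step further, to the bound $3$. We know of no larger lower bound under any hypothesis.

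Here we prove that $\idim(c_0)$ is infinite if $2^{\aleph_n} < 2^{\aleph_{n+1}}$ for all $n \in \omega$. We call this assumption weak GCH. In Section 2 we reach the same conclusion in every extension by at least $\aleph_{\omega}$ Cohen reals. Thus the problem is settled under GCH, and no finite upper bound is provable in ZFC. We do not obtain the conclusion in ZFC alone.

The method resembles Raghavan's construction of a Van Douwen MAD family~\cite{Ra}. He prepares a transfinite sequence of mutually almost disjoint layers of functions, each orthogonal to a small family of tests, and then glues pieces of different functions together. Our tests will be subspaces of $\li(\kappa)$. Our layers will be $\kappa^{+}$ eventually different functions from $\kappa$ to $\kappa$, each carrying a functional that annihilates the tests assigned to it. We glue the layers coherently, and this reproduces inside a quotient of $\li(\kappa)$ the configuration we started from, with $\kappa^{+}$ in place of $\kappa$. So the argument can be repeated, and it gains one dimension with each aleph, as in Mitchell's theorem on derived limits~\cite{Mi}.

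\begin{Convention}
Scalars are real, operators are bounded and subspaces are closed. The letter $\kappa$ always denotes an infinite regular cardinal. The phrase ``for large $\nu$'' means for all $\nu$ in some final segment of $\kappa$. If $F \subset \Gamma$, we regard $\li(F)$ as a subspace of $\li(\Gamma)$, extending functions by zero. We use without comment that $\li(\Gamma)$ is injective, and that injectivity passes to finite direct sums and to complemented subspaces.
\end{Convention}

\begin{Def}
Let $\Gamma$ be a set of size $\kappa$. We write $S(\Gamma)$ for the space of all $y \in \li(\Gamma)$ such that $\left|\{\gamma : |y(\gamma)| > \varepsilon\}\right| < \kappa$ for every $\varepsilon > 0$.
\end{Def}

Thus $S(\omega) = c_0$. If $\kappa$ is uncountable, then $S(\kappa)$ consists of the members of $\li(\kappa)$ whose support is bounded in $\kappa$.

\begin{Def}
Let $Z$ be a subspace with $S(\kappa) \subset Z \subset \li(\kappa)$.
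\begin{enumerate}
\item $Z$ is thin if for every $F \in [\kappa]^{\kappa}$ the set $Z \restrict F = \{z \restrict F : z \in Z\}$ fails to be dense in $\li(F)$.
\item A Banach space $X$ interpolates $Z$ if there are operators $a : S(\kappa) \to X$ and $b : X \to Z$ such that $bax = x$ for all $x \in S(\kappa)$.
\end{enumerate}
Whenever we use either term, it is understood that $S(\kappa) \subset Z$.
\end{Def}

Note that $X$ interpolates $S(\kappa)$ exactly when $X$ contains a complemented isomorphic copy of $S(\kappa)$. We begin with a simple source of thin subspaces.

\begin{Lemma} \label{lem:small}
Suppose that $S(\kappa) \subset Z \subset \li(\kappa)$ and that $Z/S(\kappa)$ has a dense subset of size less than $2^{\kappa}$. Then $Z$ is thin. In particular, $S(\kappa)$ is thin.
\end{Lemma}

\begin{proof}
Fix $F \in [\kappa]^{\kappa}$ and split it into $\kappa$ sets of size $\kappa$. The characteristic functions of the unions of these sets give $2^{\kappa}$ elements of $\li(F)/S(F)$ at mutual distance $1$. So the operator $Z/S(\kappa) \to \li(F)/S(F)$ induced by restriction does not have dense range. Hence $Z \restrict F$ is not dense in $\li(F)$.
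\end{proof}

The gluing will be governed by the following coherent system. Systems of this kind are well known, and one can be read off from Todorcevic's function $\rho$ (see \cite{To}). We include the short construction.

\begin{Lemma} \label{lem:coherent}
There are sets $P_{\alpha}(\nu) \subset \alpha$, for $\alpha < \kappa^{+}$ and $\nu < \kappa$, such that:
\begin{enumerate}
\item $|P_{\alpha}(\nu)| < \kappa$;
\item if $\xi < \alpha < \kappa^{+}$, then for large $\nu$ we have $\xi \in P_{\alpha}(\nu)$ and $P_{\alpha}(\nu) \cap \xi = P_{\xi}(\nu)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We proceed by recursion on $\alpha$. Put $P_0(\nu) = \emptyset$ and $P_{\alpha+1}(\nu) = P_{\alpha}(\nu) \cup \{\alpha\}$. The successor step clearly preserves (1) and (2).

Let $\delta < \kappa^{+}$ be a limit ordinal, and let $\langle \delta_i : i < \cf(\delta) \rangle$ be increasing and cofinal in $\delta$. We have $\cf(\delta) \leq \kappa$, and $\kappa$ is regular. So by (2) there is a strictly increasing sequence $\langle \nu_i : i < \cf(\delta) \rangle$ in $\kappa$ such that
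\[
P_{\delta_i}(\nu) \cap \delta_k = P_{\delta_k}(\nu) \quad \text{whenever } k < i \text{ and } \nu \geq \nu_i .
\]
Put $P_{\delta}(\nu) = \bigcup \{P_{\delta_i}(\nu) : \nu_i \leq \nu\}$. Since $\nu_i \geq i$, this union has fewer than $\kappa$ terms, and (1) follows.

Fix $k$ and $\nu \geq \nu_k$. A term of the union with $i < k$ is contained in $P_{\delta_k}(\nu)$. A term with $i \geq k$ meets $\delta_k$ exactly in $P_{\delta_k}(\nu)$, and the term with $i = k$ is present. Therefore $P_{\delta}(\nu) \cap \delta_k = P_{\delta_k}(\nu)$. Now given $\xi < \delta$, choose $k$ with $\xi < \delta_k$. Clause (2) for $\xi$ and $\delta_k$ then yields clause (2) for $\xi$ and $\delta$.
\end{proof}

\begin{Convention}
For each $\kappa$ we fix such a system, and for $\xi < \kappa^{+}$ we put
\[
F_{\xi} = \{\langle \nu, \otp(P_{\xi}(\nu)) \rangle : \nu < \kappa\} \subset \kappa \times \kappa .
\]
Each $F_{\xi}$ is the graph of a function from $\kappa$ to $\kappa$. If $\xi < \alpha$, then $\otp(P_{\xi}(\nu)) < \otp(P_{\alpha}(\nu))$ for large $\nu$, so that $|F_{\xi} \cap F_{\alpha}| < \kappa$. We also identify $\kappa \times \kappa$ with $\kappa$ by a fixed bijection. This does no harm, because the definitions of $S(\kappa)$ and of thinness refer only to the cardinalities of subsets.
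\end{Convention}

The next lemma is the only place where non-injectivity is detected. Its proof is Whitley's proof of the theorem of Phillips~\cite{Wh}. The case $Z = S(\kappa)$ goes back to Pe{\l}czy\'nski and Sudakov~\cite{PS}.

\begin{Lemma} \label{lem:notinjective}
If $X$ interpolates a thin subspace $Z$ of $\li(\kappa)$, then $X$ is not injective.
\end{Lemma}

\begin{proof}
Let $a$ and $b$ witness that $X$ interpolates $Z$, and suppose that $X$ is injective. Extend $a$ to $\li(\kappa)$ and compose with $b$. This gives an operator $T : \li(\kappa) \to Z$ which is the identity on $S(\kappa)$. For $\gamma < \kappa$, the functional $\varphi_{\gamma}(y) = (Ty)(\gamma) - y(\gamma)$ vanishes on $S(\kappa)$.

Fix $\gamma$ and $\varepsilon > 0$. Suppose that $\xi_1, \dots, \xi_m$ are distinct and that $y_i \in \li(F_{\xi_i})$ satisfy $\|y_i\| \leq 1$ and $\varphi_{\gamma}(y_i) > \varepsilon$. Changing $y_i$ on fewer than $\kappa$ points does not affect $\varphi_{\gamma}(y_i)$, so we may assume that the $y_i$ have disjoint supports. Then $\|y_1 + \dots + y_m\| \leq 1$, whence $m\varepsilon \leq \|\varphi_{\gamma}\|$. It follows that $\varphi_{\gamma}$ vanishes on $\li(F_{\xi})$ for all but countably many $\xi$.

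There are only $\kappa$ functionals $\varphi_{\gamma}$, so for some $\xi < \kappa^{+}$ all of them vanish on $\li(F_{\xi})$. Then $Ty = y$ for every $y \in \li(F_{\xi})$. Hence $\li(F_{\xi}) \subset Z$, and $Z$ is not thin.
\end{proof}

We now come to the main lemma, which corresponds to Lemma 4 in the arXiv version of \cite{Ra}. Its first clause says that layer $\xi$ is orthogonal to the tests in $Z_{\xi}$. Its second clause says that the layers can nevertheless be glued with arbitrary bounded coefficients, $\kappa$ of them at a time.

\begin{Lemma} \label{lem:layers}
Let $\langle Z_{\xi} : \xi < \kappa^{+} \rangle$ be a sequence of thin subspaces of $\li(\kappa)$. There are operators
\[
j : S(\kappa^{+}) \to \li(\kappa)/S(\kappa) \qquad \text{and} \qquad r : \li(\kappa) \to \li(\kappa^{+})
\]
such that:
\begin{enumerate}
\item if $\xi < \kappa^{+}$ and $y \in Z_{\xi}$, then $(ry)(\xi) = 0$;
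\item if $x \in S(\kappa^{+})$ and $y$ belongs to the coset $jx$, then $ry = x$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We work on $\kappa \times \kappa$, and we call $\{\nu\} \times \kappa$ the $\nu$th column. Since $Z_{\xi}$ is thin, the Hahn--Banach theorem gives a functional $\psi_{\xi}$ of norm $1$ on $\li(F_{\xi})$ which vanishes on $Z_{\xi} \restrict F_{\xi}$. In particular, $\psi_{\xi}$ vanishes on $S(F_{\xi})$. Choose $v_{\xi} \in \li(F_{\xi})$ with $\|v_{\xi}\| \leq 2$ and $\psi_{\xi}(v_{\xi}) = 1$. We write $v_{\xi}[\nu]$ for the value of $v_{\xi}$ at the unique point of $F_{\xi}$ in the $\nu$th column. Define
\[
(ry)(\xi) = \psi_{\xi}(y \restrict F_{\xi}).
\]
Then $\|r\| \leq 1$, clause (1) holds, and $r$ vanishes on $S(\kappa \times \kappa)$.

To define $j$, let $x \in S(\kappa^{+})$, and take any $\alpha < \kappa^{+}$ which contains the support of $x$. Define a function $y_{x,\alpha}$ on $\kappa \times \kappa$ by
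\[
y_{x,\alpha}(\nu, \mu) =
\begin{cases}
x(\xi)\, v_{\xi}[\nu] & \text{if } \xi \in P_{\alpha}(\nu) \text{ and } \otp(P_{\alpha}(\nu) \cap \xi) = \mu, \\
0 & \text{if } \mu \geq \otp(P_{\alpha}(\nu)).
\end{cases}
\]
For each $\langle \nu, \mu \rangle$ exactly one case applies, and in the first case $\xi$ is unique. For fixed $\alpha$ the map $x \mapsto y_{x,\alpha}$ is linear, and $\|y_{x,\alpha}\| \leq 2\|x\|$.

We check that the coset of $y_{x,\alpha}$ does not depend on $\alpha$. Let $\alpha < \beta < \kappa^{+}$. There is $\nu^{\ast} < \kappa$ such that $P_{\beta}(\nu) \cap \alpha = P_{\alpha}(\nu)$ for all $\nu \geq \nu^{\ast}$. For such $\nu$, the set $P_{\alpha}(\nu)$ is an initial segment of $P_{\beta}(\nu)$, and $x$ vanishes on the remainder of $P_{\beta}(\nu)$. So $y_{x,\alpha}$ and $y_{x,\beta}$ agree on the $\nu$th column. On each of the columns before $\nu^{\ast}$, both functions have fewer than $\kappa$ nonzero values. By the regularity of $\kappa$, they differ at fewer than $\kappa$ points in all. Thus we may put
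\[
jx = y_{x,\alpha} + S(\kappa \times \kappa).
\]
Any two members of $S(\kappa^{+})$ are supported in a common $\alpha$. So $j$ is linear, and $\|j\| \leq 2$.

Finally, fix $x \in S(\kappa^{+})$ and $\xi < \kappa^{+}$, and choose $\alpha > \xi$ containing the support of $x$. For large $\nu$ we have $\xi \in P_{\alpha}(\nu)$ and $\otp(P_{\alpha}(\nu) \cap \xi) = \otp(P_{\xi}(\nu))$. So $y_{x,\alpha} \restrict F_{\xi}$ agrees with $x(\xi) v_{\xi}$ at all but fewer than $\kappa$ points. Therefore
\[
(ry_{x,\alpha})(\xi) = x(\xi)\,\psi_{\xi}(v_{\xi}) = x(\xi).
\]
Since $r$ vanishes on $S(\kappa \times \kappa)$, clause (2) follows.
\end{proof}

To apply Lemma \ref{lem:layers} we must pass from a space to the next term of its resolution. This is the usual dimension shifting, arranged so as to keep track of the interpolating operators.

\begin{Lemma} \label{lem:shift}
Suppose that $X$ interpolates $Z \subset \li(\kappa)$ and that $\idim(X) \leq n+1$. There are a Banach space $X'$ with $\idim(X') \leq n$ and operators
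\[
u : \li(\kappa)/S(\kappa) \to X' \qquad \text{and} \qquad w : X' \to \li(\kappa)/Z
\]
such that $wu(y + S(\kappa)) = y + Z$ for all $y \in \li(\kappa)$.
\end{Lemma}

\begin{proof}
Let $a$ and $b$ witness that $X$ interpolates $Z$. Using the first term of a resolution, we may regard $X$ as a subspace of an injective space $I$ with $\idim(I/X) \leq n$. Extend $a$ and $b$ to operators $\tilde{a} : \li(\kappa) \to I$ and $\tilde{b} : I \to \li(\kappa)$. Put
\[
G = \{\langle bx, x \rangle : x \in X\} \qquad \text{and} \qquad X' = (\li(\kappa) \oplus I)/G .
\]
The automorphism $\langle y, t \rangle \mapsto \langle y - \tilde{b}t, t \rangle$ of $\li(\kappa) \oplus I$ carries $G$ onto $\{0\} \oplus X$. So $G$ is closed, and $X'$ is isomorphic to $\li(\kappa) \oplus (I/X)$. Adding $\li(\kappa)$ to the first term of a resolution of $I/X$ shows that $\idim(X') \leq n$.

If $y \in S(\kappa)$, then $\langle y, \tilde{a}y \rangle = \langle bay, ay \rangle \in G$. Hence we may define
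\[
u(y + S(\kappa)) = \langle y, \tilde{a}y \rangle + G .
\]
The first coordinate of every member of $G$ lies in $Z$. Hence we may define
\[
w(\langle y, t \rangle + G) = y + Z .
\]
These operators are as required.
\end{proof}

\begin{Lemma} \label{lem:step}
Suppose that $X$ interpolates $Z \subset \li(\kappa)$ and that $\idim(X) \leq n+1$. Let $\langle Z_{\xi} : \xi < \kappa^{+} \rangle$ be thin subspaces of $\li(\kappa)$, each containing $Z$. Let $j$ and $r$ be given by Lemma \ref{lem:layers}, and let $Z' \subset \li(\kappa^{+})$ be the closure of the range of $r$. Then $S(\kappa^{+}) \subset Z'$, and $Z'$ is interpolated by a space $X'$ with $\idim(X') \leq n$.
\end{Lemma}

\begin{proof}
Clause (2) of Lemma \ref{lem:layers} gives $S(\kappa^{+}) \subset Z'$. By clause (1), $r$ vanishes on $Z$, and so it induces an operator $\bar{r} : \li(\kappa)/Z \to Z'$. Take $X'$, $u$ and $w$ from Lemma \ref{lem:shift}. Put $a' = uj : S(\kappa^{+}) \to X'$ and $b' = \bar{r}w : X' \to Z'$. If $x \in S(\kappa^{+})$ and $y \in jx$, then
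\[
b'a'x = \bar{r}wu(y + S(\kappa)) = \bar{r}(y + Z) = ry = x . \qedhere
\]
\end{proof}

All the pieces are now in place.

\begin{Theorem} \label{thm:main}
Let $m \in \omega$, and assume that $2^{\aleph_k} < 2^{\aleph_{k+1}}$ for all $k < m$. If $X$ interpolates a thin subspace of $\li(\omega)$, then $\idim(X) > m$. In particular, weak GCH implies that $c_0$ has infinite injective dimension.
\end{Theorem}

\begin{proof}
Suppose that $\idim(X) \leq m$. By induction on $k \leq m$ we find Banach spaces $X_k$ and $Z^k$ such that:
\begin{enumerate}
\item $Z^k$ is a thin subspace of $\li(\omega_k)$;
\item $X_k$ interpolates $Z^k$;
\item $\idim(X_k) \leq m - k$.
\end{enumerate}
For $k = 0$ take $X_0 = X$ and the given thin subspace. Suppose that $k < m$ and that $X_k$ and $Z^k$ have been found. Apply Lemma \ref{lem:step} with $\kappa = \omega_k$, letting every $Z_{\xi}$ be $Z^k$. This gives $X_{k+1}$ and $Z^{k+1}$ satisfying (2) and (3). The range of $r$ is dense in $Z^{k+1}$, and its size is at most $|\li(\omega_k)| = 2^{\aleph_k} < 2^{\aleph_{k+1}}$. So $Z^{k+1}$ is thin by Lemma \ref{lem:small}.

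At the end of the induction, $X_m$ is injective and interpolates a thin subspace of $\li(\omega_m)$. This contradicts Lemma \ref{lem:notinjective}. The last assertion holds because $c_0$ interpolates the thin space $S(\omega) = c_0$.
\end{proof}

\begin{Cor} \label{cor:spaces}
Assume weak GCH. The following spaces have infinite injective dimension:
\begin{enumerate}
\item every Banach space containing a complemented copy of $c_0$;
\item every Banach space of density less than $\mathfrak{c}$ containing a copy of $c_0$;
\item $\li/c_0$.
\end{enumerate}
\end{Cor}

\begin{proof}
A space as in (1) interpolates $c_0$. For (2), let $a : c_0 \to X$ be an isomorphic embedding, and extend $a^{-1}$ to an operator $b : X \to \li$. Then $X$ interpolates the closure of the range of $b$, which is thin by Lemma \ref{lem:small}. For (3), a finite resolution of $\li/c_0$ could be spliced with $0 \to c_0 \to \li \to \li/c_0 \to 0$ to give a finite resolution of $c_0$.
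\end{proof}

\section{Complemented subspaces of $\li(\kappa)/S(\kappa)$}

So far all the layers have been tested against one and the same subspace. In this section we let the tests grow with the layers until they exhaust $\li(\kappa)$, so that every vector is annihilated by all sufficiently late layers. We first show that this makes $S(\kappa^{+})$ a complemented subspace of $\li(\kappa)/S(\kappa)$ (Theorem \ref{thm:complemented}). We then verify that the required tests exist in Cohen extensions, and conclude that weak GCH is not necessary for $\idim(c_0)$ to be infinite. We end with a consequence for condensed abelian groups.

\begin{Def}
We say that $\kappa$ is layered if $\li(\kappa)$ is the union of an increasing sequence $\langle Z_{\xi} : \xi < \kappa^{+} \rangle$ of thin subspaces.
\end{Def}

\begin{Lemma} \label{lem:cofinality}
If $\cf(2^{\kappa}) = \kappa^{+}$, then $\kappa$ is layered.
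\end{Lemma}

\begin{proof}
Write $\li(\kappa)$ as the union of an increasing sequence $\langle E_{\xi} : \xi < \kappa^{+} \rangle$ of sets of size less than $2^{\kappa}$. The closed span $Z_{\xi}$ of $E_{\xi} \cup S(\kappa)$ is thin by Lemma \ref{lem:small}.
\end{proof}

\begin{Theorem} \label{thm:complemented}
Suppose that $\kappa$ is layered.
\begin{enumerate}
\item $\li(\kappa)/S(\kappa)$ contains a complemented copy of $S(\kappa^{+})$.
\item If $X$ contains a complemented copy of $S(\kappa)$ and $\idim(X) \leq n+1$, then some $X'$ with $\idim(X') \leq n$ contains a complemented copy of $S(\kappa^{+})$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $\langle Z_{\xi} : \xi < \kappa^{+} \rangle$ witness that $\kappa$ is layered, and apply Lemma \ref{lem:layers} to this sequence. Every $y \in \li(\kappa)$ belongs to some $Z_{\eta}$, and then $(ry)(\xi) = 0$ for all $\xi \geq \eta$. So the range of $r$ is contained in $S(\kappa^{+})$. By clause (2) of that lemma, the range is exactly $S(\kappa^{+})$, and the operator which $r$ induces on $\li(\kappa)/S(\kappa)$ is a left inverse of $j$. This proves (1). For (2), apply Lemma \ref{lem:step} with $Z = S(\kappa)$. We have just seen that $Z' = S(\kappa^{+})$.
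\end{proof}

\begin{Cor} \label{cor:layered}
If $\omega_n$ is layered for every $n \in \omega$, then every Banach space containing a complemented copy of $c_0$ has infinite injective dimension.
\end{Cor}

\begin{proof}
Suppose that such a space has injective dimension at most $m$. Applying clause (2) of Theorem \ref{thm:complemented} $m$ times, we get an injective space which interpolates $S(\omega_m)$. This contradicts Lemmas \ref{lem:small} and \ref{lem:notinjective}.
\end{proof}

Under GCH, Lemma \ref{lem:cofinality} and Corollary \ref{cor:layered} give a second proof that $\idim(c_0)$ is infinite. However, a cardinal can be layered for reasons that have nothing to do with cardinal arithmetic.

\begin{Theorem} \label{thm:cohen}
Let $\lambda \geq \aleph_{\omega}$, and let $H$ be $\Fn(\lambda, 2)$-generic over $\V$. In $\V[H]$ every $\omega_n$ is layered, and hence $c_0$ has infinite injective dimension.
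\end{Theorem}

\begin{proof}
Fix $\kappa = \omega_n$. In $\V$, partition $\lambda$ into sets $J_{\xi}$, for $\xi < \kappa^{+}$, each of size at least $\kappa$. Let $\V_{\xi}$ be the extension of $\V$ by the restriction of $H$ to $\bigcup_{\eta < \xi} J_{\eta}$. The forcing is c.c.c., so a subset of $\kappa$ or a member of $\li(\kappa)$ in $\V[H]$ depends on at most $\kappa$ coordinates. Each such object therefore lies in some $\V_{\xi}$.

Working in $\V[H]$, let $Z_{\xi}$ be the norm closure of
\[
D_{\xi} = (\li(\kappa) \cap \V_{\xi}) + S(\kappa).
\]
Since $D_{\xi}$ is a vector space over the rationals, $Z_{\xi}$ is a subspace. The $Z_{\xi}$ increase, and their union is $\li(\kappa)$. It remains to see that each of them is thin.

Fix $\xi < \kappa^{+}$ and $F \in [\kappa]^{\kappa}$, and choose $\eta \geq \xi$ with $F \in \V_{\eta}$. Use an injection of $F$ into $J_{\eta}$ which lies in $\V_{\eta}$ to read off from $H$ a function $s : F \to \{-1, 1\}$. This function is generic over $\V_{\eta}$ for the poset of finite partial functions from $F$ to $\{-1, 1\}$. If $y \in \li(\kappa) \cap \V_{\xi}$, then by genericity the set of $\gamma \in F$ with $s(\gamma) y(\gamma) \leq 0$ is unbounded in $\kappa$. At each such $\gamma$ we have $|s(\gamma) - y(\gamma)| \geq 1$. Hence $\|s - (y + z) \restrict F\| \geq 1$ for every $z \in S(\kappa)$. So $s$ is at distance at least $1$ from $D_{\xi} \restrict F$, and therefore from $Z_{\xi} \restrict F$.

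The last assertion follows from Corollary \ref{cor:layered}.
\end{proof}

\begin{Remark}
Every model of ZFC thus has a c.c.c.\ extension in which $\idim(c_0)$ is infinite. If $\lambda^{\aleph_{\omega}} = \lambda$ in $\V$, then $2^{\aleph_n} = \lambda$ for all $n$ in $\V[H]$. In that model every instance of weak GCH fails.
\end{Remark}

We turn to condensed abelian groups. The idea of detecting their non-projectivity through spaces of continuous functions is due to Clausen and Scholze~\cite{CS}. We need the following facts, for which see Lectures II and III of \cite{Sc}, especially Theorem 3.3 there. Every compact Hausdorff space $K$ has a simplicial hypercover $K_{\bullet} \to K$ by extremally disconnected compact spaces. For such a hypercover, $\Z[K_{\bullet}] \to \Z[K]$ is a projective resolution of the free condensed abelian group on $K$. Applying $\operatorname{Hom}(-, \R)$ to it gives an exact sequence of Banach spaces
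\[
0 \to C(K) \to C(K_0) \to C(K_1) \to \cdots .
\]
Each $C(K_i)$ is injective by the theorem of Goodner and Nachbin (see \cite{ACCGM}).

\begin{Cor} \label{cor:condensed}
Assume either weak GCH or that every $\omega_n$ is layered. Then $\Z[\N \cup \{\infty\}]$ and $\Z[\beta\N \times \beta\N]$ have infinite projective dimension in the category of condensed abelian groups.
\end{Cor}

\begin{proof}
Let $K$ be $\N \cup \{\infty\}$ or $\beta\N \times \beta\N$. Then $C(K)$ contains a complemented copy of $c_0$. This is clear in the first case, and in the second it is a theorem of Cembranos~\cite{Ce}. By Corollary \ref{cor:spaces} or Corollary \ref{cor:layered}, $\idim(C(K))$ is infinite.

Suppose that $\Z[K]$ has projective dimension at most $n$, and let $d : \Z[K_{n+1}] \to \Z[K_n]$ be the differential of the resolution above. The cokernel of $d$ is projective. So the image of $d$ is a direct summand of $\Z[K_n]$, and is projective too. Hence there is a morphism $h : \Z[K_n] \to \Z[K_{n+1}]$ with $dhd = d$.

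Since $K_n$ is extremally disconnected, it has a finite clopen partition on each piece of which $h$ is a finite integer combination of continuous maps into $K_{n+1}$. So the induced linear map $h^{\ast} : C(K_{n+1}) \to C(K_n)$ is bounded. We have $d^{\ast}h^{\ast}d^{\ast} = d^{\ast}$, and thus $1 - h^{\ast}d^{\ast}$ is a projection of $C(K_n)$ onto $\ker d^{\ast}$. It follows that $\ker d^{\ast}$ is injective. Replacing $C(K_n)$ by $\ker d^{\ast}$ and discarding the later terms, we obtain an injective resolution which shows that $\idim(C(K)) \leq n$. This is a contradiction.
\end{proof}

By Theorem \ref{thm:main}, a model in which $\idim(c_0) = m$ must satisfy $2^{\aleph_k} = 2^{\aleph_{k+1}}$ for some $k < m$. By Corollary \ref{cor:layered}, some $\omega_n$ must also fail to be layered there. We do not know whether such a model exists. Our arguments need the range of the operator $r$ of Lemma \ref{lem:layers} to have thin closure, and we have no way of arranging this at the first step under $\mathrm{MA} + \neg\mathrm{CH}$.

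\begin{Question}
Does ZFC prove that $c_0$ has infinite injective dimension?
\end{Question}

\end{document}
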